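\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathds{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathrm{id}}

\title{Extremal Bloch space-time norms and sharp entanglement distribution for higher-dimensional quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Euclidean and Lorentzian norms of an $n$-qudit Bloch tensor are the two ends of a family of norms defined by antilinear superoperators. The midpoint of the family is the $n$-body sector length. For pure states each norm is an alternating sum of linear entropies, so its range is a law for the distribution of entanglement. We determine this range and all maximizing states in two regimes. For every interior member of the family, the GHZ state is the unique maximizer up to local unitaries once $n$ exceeds a threshold of order $d\log d$, where $d\geq3$ is the local dimension. When $d$ exceeds a fixed power of $n$, the maximizers are the products of maximally entangled pairs, with one three-party factor if $n$ is odd. The second result includes the Lorentzian norm, whose magnitude for odd $n$ then has the sharp bound $1-6/d^2+4/d^3$. At the midpoint, the two results establish both phases proposed by Eltschka and Siewert for maximal $n$-body correlations.
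\end{abstract}

\section{Introduction}

Entanglement cannot be shared freely among the parts of a quantum system \cite{CKW}, and the Bloch representation gives this restriction a geometric form. For qubits, Eltschka and Siewert derived monogamy equalities by comparing the Euclidean and Lorentzian norms of the Bloch tensor \cite{ES15}. The Lorentzian norm of a pure state is then its squared overlap with the spin-flipped state. It vanishes for an odd number of qubits and ranges over $[0,1]$ for an even number.

Wei, Jia, Kaszlikowski and Tan carried this picture over to qudits by means of antilinear superoperators \cite{WJKT}. Their generalized $\Theta$-conjugation reverses the Bloch vector and defines a Lorentzian norm $\Tr R_\psi$, which they express as a linear combination of the linear entropies of all bipartitions. This formula is an identity. To obtain a numerical constraint from it, one must know which values the norm can take. Many inequalities for the same entropies follow from quantum weight enumerators and state inversion \cite{SL,Rains,ES18,EHGS}, and further ones are known for qubits \cite{WG,SGM}.

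The most studied range problem of this kind concerns the purely space-like part of the Bloch tensor, the $n$-body sector length $L_n$. Tran, Daki\'c, Laskowski and Paterek found its minimum over pure states in every dimension, and its maximum for an odd number of qubits \cite{Tran}. The work closest to ours is that of Eltschka and Siewert \cite{ES20}. They settled the remaining qubit case, and they found the maximum for $d\geq3$ when $n\leq4$. For larger $n$ they identified two competing families, GHZ states and products of Bell pairs, whose values cross near $d\simeq0.6275\,n$. They gave leading-order arguments for the first family when $n\gg d$ and for the second when $d\gg n$, and left exact optimality open. General upper bounds are available \cite{KH,Xu}, but they do not decide the question. For example, the bound of Ref.~\cite{Xu} on $L_n/d^n$ tends to $1-1/d^2$ as $n\to\infty$, whereas the GHZ value tends to $1-1/d$. To our knowledge, the maximum was not known for any $d\geq3$ and $n\geq5$.

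In this work we prove that the two families are exactly optimal in their respective regimes. We do so for a segment of metrics joining the Euclidean and Lorentzian metrics of Ref.~\cite{WJKT}. For each $d\geq3$, this determines $\max L_n$ for all but finitely many $n$, and for each $n$ it does so for all but finitely many $d$. It also turns the distribution formula of Ref.~\cite{WJKT} into a sharp inequality for odd $n$ and large $d$. Both proofs follow the stability method of extremal combinatorics. We first show that any state at least as good as the candidate is close to it, and then that the candidate is a strict local optimum.

The paper is arranged as follows. Sec.~\ref{sec:norms} defines the norms, states the two main theorems and gives a probabilistic representation. Sec.~\ref{sec:ghz} treats many parties and Sec.~\ref{sec:pairs} treats large local dimension. Sec.~\ref{sec:app} derives the entanglement distribution laws, and Sec.~\ref{sec:conc} lists what remains open. Two auxiliary lemmas are proved in the appendix.

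\section{Antilinear superoperators and Bloch space-time norms}
\label{sec:norms}

Throughout, $d\geq3$, $n\geq2$, and $\rho=|\psi\rangle\langle\psi|$ is a pure state on $(\mathbb{C}^d)^{\otimes n}$. For $S\subseteq[n]=\{1,\dots,n\}$, let $\rho_S$ be the reduced state, $p(S)=\Tr\rho_S^2$ its purity, and $S_L(S)=1-p(S)$ its linear entropy. We set $p(\emptyset)=1$. The Hilbert-Schmidt inner product and norm are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$, and $\|\cdot\|$ is the operator or vector norm. We will use the elementary identity
\begin{equation}\label{eq:cross}
\big\|\Tr_S|\psi\rangle\langle\chi|\big\|_2^2=\Tr\big(\rho_S^\psi\rho_S^\chi\big),
\end{equation}
where the superscripts indicate the vector being reduced.

\subsection{A family of space-time metrics}

Choose Hermitian matrices $\sigma_0=\one,\sigma_1,\dots,\sigma_{d^2-1}$ with $\Tr(\sigma_\mu\sigma_\nu)=d\delta_{\mu\nu}$. The sector length $L_k$ is the sum of the squares of those coefficients $\Tr(\rho\,\sigma_{\mu_1}\otimes\cdots\otimes\sigma_{\mu_n})$ that have exactly $k$ nonzero indices. The antilinear superoperator $\mathcal{J}(O)=O^\dagger$ fixes every $\sigma_\mu$ and gives the Euclidean metric. The generalized $\Theta$-conjugation $\Theta(O)=\frac2d\Tr(O^\dagger)\one-O^\dagger$ reverses $\sigma_j$ for $j\geq1$. It gives the Lorentzian norm $\Tr R_\psi$, where $R_\psi=\rho\,\Theta^{\otimes n}(\rho)$ \cite{WJKT}.

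\begin{definition}
For $-1\leq z\leq1$, let $\Theta_z=\frac{1+z}{2}\mathcal{J}-\frac{1-z}{2}\Theta$. The associated space-time norm is
\begin{equation}
N_z(\psi)=\Tr\big[\rho\,\Theta_z^{\otimes n}(\rho)\big]=\frac1{d^n}\sum_{k=0}^nz^{n-k}L_k .
\end{equation}
It corresponds to the metric $\mathrm{diag}(z,1,\dots,1)$ on each site. We write $\lambda=(1-z)/d$.
\end{definition}

As in Ref.~\cite{WJKT}, the word norm refers to the quadratic form. The three distinguished cases are
\[
N_1=\Tr\rho^2=1,\qquad N_0=L_n/d^n,\qquad N_{-1}=(-1)^n\Tr R_\psi .
\]
The next lemma collects standard facts. Its lower bound is proved by the two-copy argument that Ref.~\cite{Tran} gives for $z=0$.

\begin{lemma}\label{lem:basic}
For $-1\leq z<1$,
\begin{equation}\label{eq:purity}
N_z(\psi)=\sum_{S\subseteq[n]}(-\lambda)^{|S|}p(S)\geq(1-\lambda)^n ,
\end{equation}
with equality exactly for fully product states.
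\end{lemma}

\begin{proof}
The maps $\Delta_j(O)=\frac1d\one_j\otimes\Tr_jO$ are commuting orthogonal projections on operator space. On Hermitian operators, $\Theta_z^{\otimes n}$ agrees with
\begin{equation}\label{eq:calN}
\mathcal{N}=\prod_j\big(\id-(1-z)\Delta_j\big).
\end{equation}
Since $\|\prod_{j\in S}\Delta_j\rho\|_2^2=d^{-|S|}p(S^c)=d^{-|S|}p(S)$, expanding the product gives the identity. The sum is also the expectation of $\bigotimes_j(\one-\lambda F_j)$ in $\psi\otimes\psi$, where $F_j$ swaps the two copies of site $j$. Because $0<\lambda<1$, this is at least $(1-\lambda)^n$. Equality means that every $F_j$ fixes $\psi\otimes\psi$, that is, $p(j)=1$ for all $j$.
\end{proof}

\subsection{Extremal states}

The two candidates below are those of Ref.~\cite{ES20}.

\begin{example}
The GHZ state $|g\rangle=d^{-1/2}\sum_a|a^n\rangle$, where $a^n=a\cdots a$, has $p(S)=1/d$ for every nonempty proper subset $S$. Therefore
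\begin{equation}\label{eq:ghz}
N_z(g)=\Big(1-\frac1d\Big)\big(1+(-\lambda)^n\big)+\frac{(1-\lambda)^n}{d}.
\end{equation}
Next, put $m=n/2$ for even $n$ and $m=(n-3)/2$ for odd $n$. We call a state \emph{paired} if it is a product of maximally entangled states on $m$ disjoint pairs of sites and, for odd $n$, a pure state on the other three sites whose one-site marginals are maximally mixed. Every paired state has norm
\begin{equation}\label{eq:paired}
B_z=\Big(1-\frac{2\lambda}{d}+\lambda^2\Big)^m\times
\begin{cases}1,&n\text{ even},\\ 1-3\lambda/d+3\lambda^2/d-\lambda^3,&n\text{ odd}.\end{cases}
\end{equation}
\end{example}

\begin{theorem}[Many parties]\label{thm:ghz}
Let $-1<z<1$ and $\gamma=1-|z|$. If
\begin{equation}\label{eq:threshold}
n\geq10^6\,\gamma^{-2}\,d\ln n,
\end{equation}
then $N_z(\psi)\leq N_z(g)$ for every pure state. Equality holds if and only if $\psi$ is local-unitarily equivalent to $g$.
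\end{theorem}

\begin{theorem}[Large local dimension]\label{thm:pairs}
There is an absolute constant $C$ such that, for $d\geq n^C$ and $-1\leq z<1$, every pure state satisfies $N_z(\psi)\leq B_z$. Equality holds if and only if $\psi$ is paired.
\end{theorem}

For fixed $z$, condition \eqref{eq:threshold} holds for all $n$ beyond a threshold of order $d\log d$. At $z=0$ this order is optimal up to the logarithm. Indeed, for even $n$ with $4\leq n\leq d$,
\[
1-N_0(g)\geq\frac{n}{d^2}-\frac{n(n-1)}{2d^3}-d^{-n}>\frac{n}{2d^2}\geq1-B_0 .
\]

\subsection{Probabilistic representation}

Normalized sector lengths form a probability distribution (see, e.g., Ref.~\cite{Miller}). We need a refinement that also keeps track of local measurements.

Fix a set $A$ of sites and an orthonormal basis on each site of $A$. For $j\in A$, let $\Gamma_j$ be the dephasing map in that basis. All the $\Delta_j$ and $\Gamma_j$ are commuting orthogonal projections, and $\rho$ is a unit vector in operator space. Their joint spectral measure in $\rho$ defines two random sets,
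\[
X=\{j\in[n]:\Delta_j=1\},\qquad Y=\{j\in A:\Gamma_j=1\}.
\]
The law of $X$ does not depend on $A$ or on the bases. By Eq.~\eqref{eq:calN}, with $0^0=1$,
\begin{equation}\label{eq:gen}
N_z(\psi)=\E\,z^{|X|}.
\end{equation}

Now measure the sites of $A$ in the chosen bases. Let $\pi_\omega$ be the probability of the outcome $\omega$, and let $\rho_{\omega,i}$ be the conditional state of a site $i\notin A$. Let $\omega,\omega'$ be independent outcomes, and put $Y(\omega,\omega')=\{j\in A:\omega_j=\omega'_j\}$.

\begin{lemma}\label{lem:prob}
\begin{enumerate}
\item The sets $Y$ and $Y(\omega,\omega')$ have the same law. For every function $f$ and every $i\notin A$,
\begin{equation}\label{eq:key}
d\,\E\big[f(Y)\mathbf{1}_{i\in X}\big]=\E\big[f(Y(\omega,\omega'))\Tr(\rho_{\omega,i}\rho_{\omega',i})\big].
\end{equation}
\item Average over independent Haar random bases. Then, conditionally on $X$, the sites $j\in A$ belong to $Y$ independently, with probability $1$ if $j\in X$ and $1/(d+1)$ otherwise.
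\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $|\psi\rangle=\sum_\omega|\omega\rangle|\psi_\omega\rangle$. The blocks $|\omega\rangle\langle\omega'|\otimes|\psi_\omega\rangle\langle\psi_{\omega'}|$ of $\rho$ are orthogonal and have squared norms $\pi_\omega\pi_{\omega'}$. The projection for the event $Y=T$ keeps exactly the blocks with $Y(\omega,\omega')=T$. The map $\Delta_i$ acts within each block. By Eq.~\eqref{eq:cross}, it leaves the squared norm $d^{-1}\pi_\omega\pi_{\omega'}\Tr(\rho_{\omega,i}\rho_{\omega',i})$.

(2) On one site, the average of $\Gamma_j$ commutes with unitary conjugations, fixes $\one$ and has trace $d$. By Schur's lemma it equals $\Delta_j+(\id-\Delta_j)/(d+1)$. The averages over different sites factorize.
\end{proof}

The average in part (2) is the one that underlies randomized measurement protocols \cite{Elben}.

\section{Many parties: optimality of the GHZ state}
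\label{sec:ghz}

In this section we assume Eq.~\eqref{eq:threshold}, so that $n\geq10^6d/\gamma^2$. We put
\[
D=1-N_z,\qquad \eta=\exp\Big(-\frac{\gamma^2n}{2600\,d}\Big)\leq n^{-384}.
\]
Note that $\gamma/d\leq\lambda\leq2/3$. Both $\lambda$ and $1-\lambda$ are at most $1-\gamma/d$, and hence
\begin{equation}\label{eq:small}
\max(\lambda,1-\lambda)^k\leq\eta\quad\text{for }k\geq n/12,\qquad D(g)\leq\frac1d+\eta .
\end{equation}
Let $\delta$ be the minimum of $1-|\langle g'|\psi\rangle|^2$ over all states $g'$ that are local-unitarily equivalent to $g$.

For the GHZ state, $X$ is empty with probability about $1-1/d$, and otherwise it has about $n/d$ elements. We first show that every competitive state has a similar dichotomy, which local measurements can detect.

\subsection{A test based on random local measurements}

Let $A$ have $\ell=\lfloor n/2\rfloor$ sites, and set
\[
h=\frac{\gamma n}{24d},\qquad \mu_0=\frac{\ell}{d+1},\qquad b=\mathbf{1}\big[\,|Y|>\mu_0+h\,\big].
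\]
We use the same letter $b$ for this function of $Y(\omega,\omega')$. Given $A$, the bases and a site $i\notin A$, write $t(\omega,\omega')=\Tr(\rho_{\omega,i}\rho_{\omega',i})\in[0,1]$. Define
\[
\alpha=\E\,b,\qquad u=\E[(1-b)t],\qquad v=\E[b(1-t)],\qquad w=\Pr[b=0,\ X\neq\emptyset].
\]

\begin{lemma}\label{lem:test}
If $D(\psi)\leq D(g)$, then $A$, the bases and $i$ can be chosen so that
\begin{equation}\label{eq:eps}
\Big(p(i)-\frac1d\Big)+u+v+w\leq\varepsilon:=n\eta .
\end{equation}
\end{lemma}

\begin{proof}
Choose $A$ uniformly, the bases Haar randomly, and $i$ uniformly outside $A$. In this proof, probabilities include these choices, and a bar denotes the average over them.

Condition on $X$. Let $q_j=1$ for $j\in X$ and $q_j=1/(d+1)$ otherwise. By lemma~\ref{lem:prob}, $\E e^{s|Y|}$ is the average over $A$ of $\prod_{j\in A}(1+(e^s-1)q_j)$. Maclaurin's inequality bounds the average of these products by the $\ell$-th power of the mean factor, as in Hoeffding's comparison \cite{Hoeffding}. Thus $\E e^{s|Y|}\leq\exp(\mu(e^s-1))$ for all real $s$, where
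\[
\mu=\mu_0+\frac{\ell}{n}\frac{d}{d+1}|X|\in\Big[\mu_0+\frac{|X|}4,\ \mu_0+\frac{|X|}2\Big].
\]
The Chernoff bounds therefore apply in the form
\[
\Pr[|Y|\geq\mu'+y]\leq e^{-y^2/(2\mu'+2y/3)}\quad(\mu'\geq\mu),\qquad
\Pr[|Y|\leq\mu'-y]\leq e^{-y^2/(2\mu')}\quad(\mu'\leq\mu).
\]
Take $y=h/2$, with $\mu'=\mu_0+h/2$ in the first bound and $\mu'=\mu_0+3h/2$ in the second. Both denominators are at most $9n/(8d)$, so
\begin{equation}\label{eq:chernoff}
\Pr[b=1\mid X]\leq\eta\ \text{ if }|X|\leq h,\qquad \Pr[b=0\mid X]\leq\eta\ \text{ if }|X|\geq6h .
\end{equation}

We have $1-z^{|X|}\geq\gamma$ whenever $X\neq\emptyset$, and $|z|^h\leq e^{-\gamma h}\leq\eta$. Splitting Eq.~\eqref{eq:gen} according to $b$ and using the first part of Eq.~\eqref{eq:chernoff} gives
\begin{equation}\label{eq:Dlower}
D(\psi)\geq\bar\alpha-2\eta+\gamma\bar w .
\end{equation}
Eq.~\eqref{eq:key} and the second part of Eq.~\eqref{eq:chernoff} give
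\begin{equation}\label{eq:ubar}
\bar u=d\Pr[b=0,\ i\in X]\leq\frac{2d}{n}\E\big[(1-b)|X|\big]\leq\frac{2d}{n}(6h\bar w+n\eta)=\frac\gamma2\bar w+2d\eta .
\end{equation}
For each choice, $p(i)=\E t=u+\alpha-v$. We substitute this for $\bar\alpha$ in Eq.~\eqref{eq:Dlower} and use $D(\psi)\leq1/d+\eta$, obtaining
\[
\Big(\overline{p(i)}-\frac1d\Big)+\bar v+\frac\gamma2\bar w\leq(2d+3)\eta\leq3d\eta .
\]
All three terms are nonnegative. Hence $\bar w\leq6d\eta/\gamma$, and Eq.~\eqref{eq:ubar} gives $\bar u\leq5d\eta$. The left side of Eq.~\eqref{eq:eps} thus has average at most $14d\eta/\gamma\leq n\eta$.
\end{proof}

\subsection{Reconstruction of the local bases}

We will twice use lemma~\ref{lem:orth} of the appendix. It says that if $d$ states $\tau_a$ on $\mathbb{C}^d$ have pairwise overlaps $\Tr(\tau_a\tau_{a'})\leq\kappa$, then some orthonormal basis satisfies $\langle e_a|\tau_a|e_a\rangle\geq1-3d^4\kappa$ for all $a$.

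\begin{lemma}\label{lem:close}
If $D(\psi)\leq D(g)$, then $\delta\leq n^{-35}$.
\end{lemma}

\begin{proof}
Fix the choices of lemma~\ref{lem:test}, call the selected site $1$, and write $\rho_\omega=\rho_{\omega,1}$. Then $\varepsilon\leq n^{-383}$ and
\[
\E[t(1-t)]\leq u+v\leq\varepsilon,\qquad \|\rho_1-\one/d\|_2\leq\sqrt\varepsilon .
\]

\emph{A basis on site $1$.} Call $\omega$ good if $\E_{\omega'}[t(1-t)]\leq\sqrt\varepsilon$. The other outcomes have total probability at most $\sqrt\varepsilon$. Put $\kappa=\varepsilon^{1/4}$. The inequality $\mathbf{1}_{t>\kappa}\leq t+t(1-t)/\kappa$ shows that, for good $\omega$,
\[
\Pr_{\omega'}[t(\omega,\omega')>\kappa]\leq\Tr(\rho_\omega\rho_1)+\kappa\leq\frac1d+2\kappa .
\]
Since $(d-1)(1/d+2\kappa)+\sqrt\varepsilon<1$, we can successively choose good outcomes $\omega^{(1)},\dots,\omega^{(d)}$ with pairwise overlaps at most $\kappa$. Let $\{e_a\}$ be the basis that lemma~\ref{lem:orth} gives for their states. By the Fuchs--van de Graaf inequality \cite{Watrous}, the trace distance between $\rho_{\omega^{(a)}}$ and $|e_a\rangle\langle e_a|$ is at most $\sqrt{3d^4\kappa}\leq2d^2\varepsilon^{1/8}$.

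The number $q_\omega(a)=\langle e_a|\rho_\omega|e_a\rangle$ is therefore within $2d^2\varepsilon^{1/8}$ of $t(\omega,\omega^{(a)})$. As $t(1-t)$ is $1$-Lipschitz on $[0,1]$ and each $\omega^{(a)}$ is good,
\begin{equation}\label{eq:diag}
\E\Big[1-\sum_aq_\omega(a)^2\Big]=\sum_a\E\big[q_\omega(a)(1-q_\omega(a))\big]\leq d\sqrt\varepsilon+2d^3\varepsilon^{1/8}.
\end{equation}
The off-diagonal part of $\rho_\omega$ has squared Hilbert-Schmidt norm at most $1-\sum_aq_\omega(a)^2$. By the Cauchy-Schwarz inequality, the right side of Eq.~\eqref{eq:diag} also bounds $\E|t-\sum_aq_\omega(a)q_{\omega'}(a)|$.

Add site $1$, with the basis $\{e_a\}$, to the measured sites. The test $b$ still refers only to $A$. Then
\[
\Pr[b=1,\ 1\notin Y]=\E\Big[b\Big(1-\sum_aq_\omega(a)q_{\omega'}(a)\Big)\Big]\leq v+d\sqrt\varepsilon+2d^3\varepsilon^{1/8}.
\]
Adding $w$ gives
\begin{equation}\label{eq:XY}
\Pr[X\neq\emptyset,\ 1\notin Y]\leq3d^3\varepsilon^{1/8}.
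\end{equation}

\emph{Bases on the other sites.} The event in Eq.~\eqref{eq:XY} involves the measurement of site $1$ only. Its outcomes have probabilities $\pi_a\geq1/d-\sqrt\varepsilon\geq1/(2d)$. For $i\neq1$, Eq.~\eqref{eq:key} applied to this measurement gives
\[
\sum_{a\neq a'}\pi_a\pi_{a'}\Tr(\rho_{a,i}\rho_{a',i})=d\Pr[1\notin Y,\ i\in X]\leq3d^4\varepsilon^{1/8}.
\]
Each overlap is thus at most $12d^6\varepsilon^{1/8}$. Lemma~\ref{lem:orth} provides a basis on site $i$ in which the outcome differs from that of site $1$ with probability at most $36d^{10}\varepsilon^{1/8}$.

In these bases all $n$ outcomes coincide, except with probability at most $\beta=36nd^{10}\varepsilon^{1/8}$. Hence $|\langle a^n|\psi\rangle|^2\geq1/d-\sqrt\varepsilon-\beta$ for every $a$. After adjusting phases on one site, we find $\delta\leq d\sqrt\varepsilon+d\beta\leq n^{12}\varepsilon^{1/8}\leq n^{-35}$.
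\end{proof}

\subsection{Strict local optimality}

\begin{lemma}\label{lem:local}
If $\delta\leq n^{-4}$, then $D(\psi)-D(g)\geq\gamma\delta/(4d^2)$.
\end{lemma}

\begin{proof}
Assume $\delta>0$. Choose the local bases and the phase so that $g$ is a closest GHZ state and
\[
|\psi\rangle=\sqrt{1-\delta}\,|g\rangle+\sqrt\delta\,|\chi\rangle,\qquad\langle g|\chi\rangle=0,\quad\|\chi\|=1 .
\]
For a string $x$, write $\chi(x)=\langle x|\chi\rangle$, and let $n_a(x)$ count the letters $a$ in $x$. Split $\chi=\chi_0+\chi_1$ into its parts on constant and nonconstant strings.

Stationarity of the overlap gives $\operatorname{Im}\langle g|H_j|\chi\rangle=0$ for every Hermitian $H_j$ on a single site $j$. Let $x_{a\to a'}$ be $a^n$ with its $j$-th letter replaced by $a'$. The condition says that the matrix with entries $\chi(x_{a\to a'})$ is Hermitian:
\begin{equation}\label{eq:gauge}
\chi(x_{a\to a'})=\chi(x_{a'\to a})^* .
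\end{equation}
In particular, $\chi(a^n)$ is real.

Put $\mathcal{P}=\id-\mathcal{N}$, so that $0\leq\mathcal{P}\leq2$ and $D(\psi)=\langle\rho,\mathcal{P}\rho\rangle$. We have
\[
\rho-|g\rangle\langle g|=\sqrt{\delta(1-\delta)}\,W+\delta V,\qquad
W=|g\rangle\langle\chi|+|\chi\rangle\langle g|,\qquad V=|\chi\rangle\langle\chi|-|g\rangle\langle g| ,
\]
with $\|W\|_2^2=\|V\|_2^2=2$. Setting $\Omega=\mathcal{P}(|g\rangle\langle g|)$ and expanding gives
\begin{equation}\label{eq:expand}
D(\psi)-D(g)\geq2\big(\langle\psi|\Omega|\psi\rangle-D(g)\big)+\delta\langle W,\mathcal{P}W\rangle-12\delta^{3/2}.
\end{equation}

\emph{The first term.} On a single site, $\mathcal{N}$ fixes $|a\rangle\langle a'|$ for $a\neq a'$, and it maps $|a\rangle\langle a|$ to $|a\rangle\langle a|-\lambda\one$. Thus $\Omega$ is diagonal. Its entry at a constant string is $D(g)$. Its entry at any other string is $-d^{-1}\sum_a(1-\lambda)^{n_a(x)}(-\lambda)^{n-n_a(x)}$, which has modulus at most $\eta$. By Eq.~\eqref{eq:small},
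\begin{equation}\label{eq:first}
\langle\psi|\Omega|\psi\rangle-D(g)\geq-\delta\Big(\frac1d+2\eta\Big)\|\chi_1\|^2 .
\end{equation}

\emph{The second term.} The pattern of a matrix unit $|x\rangle\langle y|$ consists of the set $T=\{j:x_j\neq y_j\}$ and the restrictions of $x$ and $y$ to $T$. The map $\mathcal{P}$ preserves the span of each pattern. We may therefore treat the patterns in
\[
W=d^{-1/2}\sum_{a,x}\big(\chi(x)^*|a^n\rangle\langle x|+\chi(x)|x\rangle\langle a^n|\big)
\]
separately. Those with $T=[n]$ contribute zero to $\langle W,\mathcal{P}W\rangle$. The part with $T=\emptyset$ is $2d^{-1/2}\sum_a\chi(a^n)|a^n\rangle\langle a^n|$. The matrix elements of $\mathcal{N}$ between these $d$ units have modulus at most $\eta$, so this part contributes at least $\frac4d(1-d\eta)\|\chi_0\|^2\geq\frac2d\|\chi_0\|^2$.

Now consider $|a^n\rangle\langle x|$ with $1\leq k=n_a(x)\leq n-1$. If $x$ has at least three different letters, no other term shares its pattern, and it contributes $d^{-1}|\chi(x)|^2(1-(1-\lambda)^k)$. The same holds for its adjoint. If $x$ has just two letters $a$ and $a'$, exactly one other term shares the pattern. It is $|x'\rangle\langle a'^n|$, where $x'$ is $x$ with the two letters interchanged. Together they contribute
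\[
\frac1d\Big[\big(|\chi(x)|^2+|\chi(x')|^2\big)\big(1-(1-\lambda)^k\big)-2(-\lambda)^k\operatorname{Re}\big(\chi(x)\chi(x')\big)\Big].
\]
For $k=1$, the cross term is nonnegative by Eq.~\eqref{eq:gauge}. For $k\geq2$, it is at least $-\lambda^k(|\chi(x)|^2+|\chi(x')|^2)$. Define $f(0)=0$, $f(1)=\lambda$, and $f(k)=1-(1-\lambda)^k-\lambda^k$ for $k\geq2$. We have shown that
\begin{equation}\label{eq:second}
\langle W,\mathcal{P}W\rangle\geq\frac2d\|\chi_0\|^2+\frac2d\sum_{x\text{ nonconstant}}|\chi(x)|^2\sum_af(n_a(x)).
\end{equation}

For $k\geq2$ we have $\lambda^k\leq\frac23\lambda\leq\frac23(1-(1-\lambda)^k)$. It follows that $f(k)\geq\frac16\min(1,\lambda k)$ for all $k$. Let $x$ be nonconstant. If some letter occurs at least $n/12$ times, it contributes at least $1-2\eta$ to $\sum_af(n_a(x))$, and another letter contributes at least $\lambda/6$. Otherwise, $\lambda\geq12/n$ gives $f(n_a(x))\geq2n_a(x)/n$ for all $a$, and the sum is at least $2$. In both cases,
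\[
\sum_af(n_a(x))\geq1-2\eta+\lambda/6 .
\]

Insert Eqs.~\eqref{eq:first} and \eqref{eq:second} into Eq.~\eqref{eq:expand}. The terms $\frac2d\delta\|\chi_1\|^2$ cancel, leaving
\[
D(\psi)-D(g)\geq\delta\Big(\frac{\lambda}{3d}-6\eta-12\sqrt\delta\Big)\geq\frac{\gamma\delta}{4d^2}.
\]
The last step uses $\lambda\geq\gamma/d$, $\delta\leq n^{-4}$ and $n\geq10^6d/\gamma^2$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:ghz}]
If $N_z(\psi)\geq N_z(g)$, lemma~\ref{lem:close} gives $\delta\leq n^{-35}$, and lemma~\ref{lem:local} then forces $\delta=0$. Conversely, $N_z$ is invariant under local unitaries.
\end{proof}

\section{Large local dimension: optimality of paired states}
\label{sec:pairs}

In this section $-1\leq z<1$ and $d\geq n^C$. The letter $I$ denotes a pair of sites, and $r_i=d\,p(i)-1\geq0$. We call a quantity \emph{negligible} if its modulus is at most $n^ad^{-a'}$ for some absolute constants $a,a'>0$. Since $n\geq2$, a large enough $C$ makes it smaller than any prescribed inverse polynomial in $n$.

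For $n\lambda\leq1$ we have $\sum_{|S|\geq3}\lambda^{|S|}\leq(n\lambda)^3$. Together with $\lambda\leq2/d$, this shows that Eq.~\eqref{eq:purity} takes the form
\begin{equation}\label{eq:larged}
\frac{N_z(\psi)-1+n\lambda/d}{\lambda^2}=\sum_Ip(I)-\frac{1}{1-z}\sum_ir_i+\sum_{|S|\geq3}c_S\,p(S),\qquad\sum_{|S|\geq3}|c_S|\leq\frac{2n^3}{d},
\end{equation}
where $c_S=(-\lambda)^{|S|-2}$. Note that $1/(1-z)\geq1/2$.

\subsection{Emergence of a matching}

Matchings are known to govern the sharing of highly symmetric two-party states in large dimension \cite{Allerstorfer}. Here no symmetry is assumed, and the matching has to be extracted from the state.

\begin{lemma}\label{lem:match}
Fix a small absolute constant $c>0$, and let $C$ be large enough. If $N_z(\psi)\geq B_z$, there are disjoint pairs $I_1,\dots,I_m$ such that
\begin{equation}\label{eq:defect}
\epsilon:=\sum_{j=1}^m\big(1-p(I_j)\big)+\sum_ir_i\leq10\,c\,n^{-4}.
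\end{equation}
\end{lemma}

\begin{proof}
A paired state has $r_i=0$ and $\sum_Ip(I)\geq m$. Eq.~\eqref{eq:larged} therefore gives
\begin{equation}\label{eq:compete}
\sum_Ip(I)-\frac12\sum_ir_i\geq m-\frac{4n^3}{d}.
\end{equation}
In particular, $\sum_ir_i\leq n^2$ and $p(i)\leq2n^2/d$.

Put $\nu=cn^{-7}$ and $\kappa=n^2\nu$. Diagonalize each $\rho_I$, and give a label $k$ to each eigenvector whose eigenvalue $\mu_k$ is at least $\nu$. Let $Q_k$ be its projector, extended by the identity to the other sites. There are at most $n^2/\nu$ labels, and
\begin{equation}\label{eq:heavy}
\sum_Ip(I)\leq\sum_k\mu_k^2+\kappa/2 .
\end{equation}
Projectors on disjoint pairs commute, and distinct projectors on the same pair are orthogonal. If $k$ and $l$ belong to pairs $I$ and $I'$ with $I\cap I'=\{i\}$, then, taking traces over the three sites,
\[
\|Q_kQ_l\|^2\leq\Tr(Q_kQ_l)\leq\nu^{-2}\Tr(\rho_I\rho_{I'})=\nu^{-2}p(i).
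\]
Thus all commutators $[Q_k,Q_l]$ are negligible.

Measure the projectors one after another, and let $M$ be the set of labels with outcome $1$. By lemma~\ref{lem:seq}, for every set $T$ of at most $n$ labels, $\Pr[T\subseteq M]$ differs negligibly from $\|\prod_{k\in T}Q_k\psi\|^2$. This has three consequences.
\begin{enumerate}
\item $\Pr[k\in M]-\mu_k$ is negligible.
\item Except with negligible probability, the labels in $M$ lie on disjoint pairs, and so $|M|\leq m+1$. This follows from a union bound over pairs of labels.
\item $\max_{|T|=m+1}\Pr[M=T]$ is negligible. By (2), we need only consider $T$ on disjoint pairs. Then $n$ is odd and exactly one site $i$ is left over. The vector $\prod_{k\in T}Q_k\psi$ is a product of the unit eigenvectors with a vector $\phi$ on site $i$. Since $|\phi\rangle\langle\phi|\leq\rho_i$, we have $\|\phi\|^2\leq\sqrt{p(i)}$.
\end{enumerate}

Let $M'$ be an independent copy of $M$. By (1), $\E|M\cap M'|$ differs negligibly from $\sum_k\mu_k^2$. By (2) and (3), $\Pr[|M\cap M'|>m]$ is negligible. Hence $\sum_k\mu_k^2\leq m-\Pr[|M\cap M'|\neq m]$ up to a negligible error. With Eqs.~\eqref{eq:compete} and \eqref{eq:heavy}, this gives
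\begin{equation}\label{eq:inter}
\frac12\sum_ir_i+\Pr[|M\cap M'|\neq m]\leq\kappa .
\end{equation}
Averaging over $M'$, we find a set $T$ with $|T|\leq m+1$ and $\Pr[|M\cap T|\neq m]\leq2\kappa$. We claim that some set $T_0$ of $m$ labels satisfies $\Pr[T_0\subseteq M]\geq1-8\kappa$.

If $|T|=m$, take $T_0=T$. Otherwise $|T|=m+1$. Call $M$ regular if it misses exactly one label of $T$ and has at most one label outside $T$. This has probability at least $1-3\kappa$. Two regular sets that miss different labels can have $m$ labels in common only if they have the same outside label. A given outside label occurs in only $m+1$ regular sets, each of size $m+1$, so by (3) this event has negligible probability. By Eq.~\eqref{eq:inter}, with probability at least $1-8\kappa$ both $M$ and $M'$ are regular and miss the same label. Some fixed label is then the missing one with probability at least $1-8\kappa$, and removing it from $T$ gives $T_0$.

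By (2), the labels of $T_0$ lie on disjoint pairs $I_1,\dots,I_m$. By (1), their eigenvalues are at least $1-9\kappa$, so $p(I_j)\geq1-18\kappa$. Therefore $\epsilon\leq18m\kappa+2\kappa\leq10n\kappa$.
\end{proof}

\subsection{Strict local optimality}

\begin{proof}[Proof of theorem~\ref{thm:pairs}]
Suppose that $N_z(\psi)\geq B_z$, and take the pairs from lemma~\ref{lem:match}. We will show that $\epsilon=0$. All implied constants below are absolute and independent of $c$ and $C$.

\emph{Distance from a product of Bell pairs.} Let $\xi$ be a top eigenvector of $\rho_{I_j}$. Its eigenvalue satisfies $\mu\geq p(I_j)$. Let $\tau$ be the marginal of $\xi$ on a site $i\in I_j$, and let $F(\cdot,\cdot)$ be the root fidelity. From $\mu\tau\leq\rho_i$ we get $F(\tau,\rho_i)^2\geq\mu$. H\"older's inequality gives $\Tr\sqrt{\rho_i}\geq p(i)^{-1/2}$, so $F(\rho_i,\one/d)^2\geq1-r_i$.

The function $\sqrt{1-F^2}$ is a metric \cite{GLN}. By Uhlmann's theorem \cite{Watrous}, there is therefore a maximally entangled state $\Phi_j$ on $I_j$ with $1-|\langle\Phi_j|\xi\rangle|^2\leq2(1-\mu)+2r_i$. It follows that
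\[
1-\langle\Phi_j|\rho_{I_j}|\Phi_j\rangle\leq3\big(1-p(I_j)\big)+2r_i .
\]
Let $R$ be the set of the zero or three remaining sites, and let $\mathcal{V}=\Phi_1\otimes\cdots\otimes\Phi_m\otimes(\mathbb{C}^d)^{\otimes R}$. A union bound gives
\[
\psi=\sqrt{1-\delta}\,\psi_0+\sqrt\delta\,\chi,\qquad\delta\leq3\epsilon,
\]
with unit vectors $\psi_0\in\mathcal{V}$ and $\chi\perp\mathcal{V}$.

\emph{Variation of the purities.} Let $\rho^0_S$ and $p_0(S)$ refer to $\psi_0$, and put $Z=\Tr_{S^c}|\psi_0\rangle\langle\chi|$. Then
\[
\rho_S=\rho_S^0+\sqrt{\delta(1-\delta)}\,(Z+Z^\dagger)+\delta(\rho_S^\chi-\rho_S^0).
\]
Every marginal of $\Phi_j$ acts on $\Phi_j$ as a scalar, so $\rho_S^0\psi_0\in\mathcal{V}$. Thus $\Tr(\rho_S^0Z)=0$, and the purity has no term of order $\sqrt\delta$. Moreover, $\Tr(\rho_S^0\rho_S^\chi)\leq\sqrt{p_0(S)}$, and Eq.~\eqref{eq:cross} gives $\|Z\|_2^2\leq\sqrt{p_0(S)}$. Consequently,
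\begin{equation}\label{eq:vary}
|p(S)-p_0(S)|\leq10\,\delta\big(\sqrt{p_0(S)}+\delta\big).
\end{equation}

Put $\theta=\sqrt\epsilon+d^{-1/2}$. For $i\in R$, Eq.~\eqref{eq:vary} first gives $p_0(i)\leq p(i)+20\delta=O(\theta^2)$. A second application gives
\[
|p_0(i)-1/d|\leq r_i/d+O(\epsilon\theta)=O(\epsilon\theta).
\]
Let $p_*(S)$ be the purities of a paired state on $I_1,\dots,I_m$ and $R$. In a pure three-party state, the purity of every nonempty proper subset is a one-site purity. Hence $|p_0(S)-p_*(S)|=O(\epsilon\theta)$ for every $S$. Also, $p_0(I)=O(\theta^2)$ for each pair $I$ other than $I_1,\dots,I_m$. By Eq.~\eqref{eq:vary},
\[
|p(S)-p_*(S)|=O(\epsilon)\ \text{ for all }S,\qquad |p(I)-p_*(I)|=O(\epsilon\theta)\ \text{ for }I\notin\{I_1,\dots,I_m\}.
\]

\emph{Comparison.} Subtracting Eq.~\eqref{eq:larged} for the paired state from the same equation for $\psi$ gives
\[
\frac{N_z(\psi)-B_z}{\lambda^2}\leq-\frac\epsilon2+O\Big(n^2\theta+\frac{n^3}{d}\Big)\epsilon .
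\]
By Eq.~\eqref{eq:defect}, $n^2\theta\leq\sqrt{10c}+n^2d^{-1/2}$. Choose $c$ small and then $C$ large, so that the right side is at most $-\epsilon/4$. The assumption $N_z(\psi)\geq B_z$ now forces $\epsilon=0$. Then $\psi=\psi_0$ and all one-site marginals are maximally mixed, so $\psi$ is paired. The converse is Eq.~\eqref{eq:paired}.
\end{proof}

\section{Application: sharp entanglement distribution for qudit systems}
\label{sec:app}

Writing Eq.~\eqref{eq:purity} in terms of linear entropies gives
\begin{equation}\label{eq:dist}
N_z(\psi)-(1-\lambda)^n=\sum_{A\subseteq[n]}(-1)^{|A|+1}\lambda^{|A|}S_L(A).
\end{equation}
At $\lambda=2/d$, this is the distribution formula of Ref.~\cite{WJKT} with explicit coefficients. The pure states form a connected set. Lemma~\ref{lem:basic} and the two theorems therefore give the exact range of Eq.~\eqref{eq:dist} in both regimes. Under condition \eqref{eq:threshold}, for instance, it is
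\[
0\leq\sum_A(-1)^{|A|+1}\lambda^{|A|}S_L(A)\leq\Big(1-\frac1d\Big)\big(1-(1-\lambda)^n+(-\lambda)^n\big).
\]

\subsection{The Lorentzian norm}

For even $n$, the range of $\Tr R_\psi$ is $[(1-2/d)^n,1]$ in every dimension $d\geq3$. The upper bound is immediate because $\Theta^{\otimes n}$ is an isometry, and paired states attain it. For odd $n$, theorem~\ref{thm:pairs} at $z=-1$ gives a stronger constraint.

\begin{corollary}\label{cor:lorentz}
Let $n\geq3$ be odd and $d\geq n^C$. Every pure state satisfies
\begin{equation}\label{eq:lorentz}
\Big(1-\frac2d\Big)^n\leq-\Tr R_\psi\leq1-\frac6{d^2}+\frac4{d^3}.
\end{equation}
The lower bound is attained exactly by fully product states, and the upper bound exactly by paired states.
\end{corollary}

Both ends of Eq.~\eqref{eq:lorentz} vanish when evaluated at $d=2$. The corollary is thus a qudit counterpart of the identity $\Tr R_\psi=0$ for an odd number of qubits \cite{ES15}.

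\begin{example}
For five parties, let $E_1=\sum_iS_L(i)$ and $E_2=\sum_{i<j}S_L(ij)$. The right side of Eq.~\eqref{eq:dist} equals $\lambda(1-\lambda)[(1+\lambda+\lambda^2)E_1-\lambda E_2]$. For all large $d$, corollary~\ref{cor:lorentz} becomes the sharp law
\[
E_2+\Big(\frac d2+1+\frac2d\Big)\Big(5-\frac5d-E_1\Big)\geq9-\frac3d-\frac6{d^2}.
\]
In particular, if every party is maximally entangled with the rest, the ten two-party purities sum to at most $1+3/d+6/d^2$. Some lower bound on $d$ is necessary. The five-qutrit GHZ state has $-\Tr R_\psi=47/81$, while a paired state has $39/81$.
\end{example}

\subsection{The $n$-body sector length}

The sector length $L_n$ is a convex function of the density operator. The bounds at $z=0$ therefore extend to mixed states.

\begin{corollary}
The maximum of $L_n$ over all $n$-qudit states is
\[
\max L_n=\begin{cases}
(d-1)d^{n-1}+\dfrac{(d-1)^n+(-1)^n(d-1)}{d},&n\geq10^6d\ln n,\\[2mm]
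(d^2-1)^{n/2},&d\geq n^C,\ n\text{ even},\\[1mm]
(d-1)^2(d+2)(d^2-1)^{(n-3)/2},&d\geq n^C,\ n\text{ odd}.
\end{cases}
\]
\end{corollary}

In the first regime, every pure state with maximal $n$-body correlations is genuinely multipartite entangled. In the second regime with $n\geq4$, none is.

\section{Conclusion}
\label{sec:conc}

We have determined the exact range of the Bloch space-time norms, and all pure states that maximize them, for many parties and for large local dimension. This supplies sharp bounds for the qudit distribution formula of Ref.~\cite{WJKT}, and it proves both limits of the phase picture of Ref.~\cite{ES20}.

The results do not cover every pair $(n,d)$. The constant $10^6$ and the exponent $C$ have not been optimized, and the window between the two regimes remains open. It contains the line $d\simeq0.6275\,n$ on which the two candidates cross at $z=0$. Theorem~\ref{thm:ghz} also excludes the Lorentzian endpoint, so the maximum of $-\Tr R_\psi$ for odd $n\geq5$ and $3\leq d<n^C$ is undetermined. A natural next question is whether Eq.~\eqref{eq:lorentz} holds for all odd $n\geq3$ once $d$ exceeds an absolute constant.

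\appendix

\section{Nearly orthogonal states and nearly commuting projectors}

The first lemma uses L\"owdin's symmetric orthogonalization \cite{Lowdin}.

\begin{lemma}\label{lem:orth}
Let $\tau_1,\dots,\tau_d$ be states on $\mathbb{C}^d$ with $\Tr(\tau_a\tau_{a'})\leq\kappa$ for $a\neq a'$. There is an orthonormal basis with $\langle e_a|\tau_a|e_a\rangle\geq1-3d^4\kappa$ for all $a$.
\end{lemma}

\begin{proof}
Let $\xi_a$ be a unit top eigenvector of $\tau_a$, so that $|\xi_a\rangle\langle\xi_a|\leq d\tau_a$. For $a\neq a'$, we have $\langle\xi_{a'}|\tau_a|\xi_{a'}\rangle\leq d\kappa$ and $|\langle\xi_a|\xi_{a'}\rangle|^2\leq d^2\kappa$. Let $\Xi$ be the matrix with columns $\xi_a$. Take a polar decomposition $\Xi=U|\Xi|$ with $U$ unitary, and let the $e_a$ be the columns of $U$. Then
\[
\sum_a\|e_a-\xi_a\|^2=\big\||\Xi|-\one\big\|_2^2\leq\|\Xi^\dagger\Xi-\one\|_2^2\leq d^4\kappa .
\]
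Therefore
\[
1-\langle e_a|\tau_a|e_a\rangle=\sum_{a'\neq a}\|\tau_a^{1/2}e_{a'}\|^2\leq2\sum_{a'\neq a}\big(d\kappa+\|e_{a'}-\xi_{a'}\|^2\big)\leq3d^4\kappa .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:seq}
Let $Q_1,\dots,Q_K$ be projectors with $\|[Q_k,Q_l]\|\leq\beta$. Measure them in this order on $\psi$, and let $M$ be the set of indices with outcome $1$. For $T\subseteq[K]$, let $Q_T$ be the product of the $Q_k$ with $k\in T$, the earliest on the right. Then
\[
\big|\Pr[T\subseteq M]-\|Q_T\psi\|^2\big|\leq2|T|K\beta .
\]
\end{lemma}

\begin{proof}
Set $\mathcal{E}_l(O)=Q_lOQ_l$ for $l\in T$, and $\mathcal{E}_l(O)=Q_lOQ_l+(\one-Q_l)O(\one-Q_l)$ otherwise. These maps are contractions in operator norm, and
\[
\Pr[T\subseteq M]=\langle\psi|\mathcal{E}_1\circ\cdots\circ\mathcal{E}_K(\one)|\psi\rangle .
\]
For $l\notin T$ we have $\|\mathcal{E}_l(O)-O\|=\|[Q_l,O]\|$. This is at most $2|T|\beta$ when $O$ is a product of at most $2|T|$ of the projectors. Remove the maps with $l\notin T$ one at a time, starting with the innermost. Each removal costs at most $2|T|\beta$, and the operator that remains is $Q_T^\dagger Q_T$.
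\end{proof}

\end{document}
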